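# Recruiting on One Side of the Market: Tight Bulow–Klemperer Bounds for Double Auctions and Supply Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

A truthful double auction that never runs a deficit must give up some efficient trades. Its operator can try to compensate by recruiting traders, but often only buyers can be recruited. Suppose there are $m$ buyers and $n$ sellers, and the buyers' distribution stochastically dominates the sellers'. How many new buyers does a mechanism that knows neither distribution need in order to match the first-best gains from trade of the original market? The known upper bound was $n(m+4\sqrt m)$. For one seller the answer was known to lie between $\lfloor\log_2 m\rfloor$ and $4\sqrt m$.

We show that the answer is $\Theta(\min\{\sqrt m,\lceil m/n\rceil\})$ for all $m$ and $n$, and that it is $(0.8047\ldots+o(1))\sqrt m$ when $n=o(\sqrt m)$. The upper bounds use a deterministic trade reduction rule, and the lower bounds hold for all randomized mechanisms. Our analysis treats the demand side as a sorted curve of synthetic bids. It therefore extends to supply chains, at a cost that is at most logarithmic in the length of the chain.

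## 1. Introduction

Consider a platform that sells a scarce resource, such as landing slots or hours on a few specialized machines. Advertising can bring it more customers, but it cannot create more suppliers. Its operator would like two things:

- **A robust auction.** Truthful bidding should be a dominant strategy, participation should be voluntary, and there should be no deficit. The rules should not depend on the distributions of values.
- **No loss of efficiency.** The expected gains from trade should be at least the *first best*, which is what a planner who sees all values would achieve.

These goals conflict (Myerson & Satterthwaite, 1983). Even a Bayesian mechanism tailored to the distributions can guarantee only half of the first best (Liu, Qin, Ren, & Wang, 2026). Trade reduction (McAfee, 1992) is robust and loses at most one trade, but that trade may carry all of the gain.

Babaioff, Goldner, and Gonczarowski (2020) proposed a remedy in the spirit of Bulow and Klemperer (1996): recruit more buyers, and compare a robust auction in the larger market with the first best of the original one. They proved that one recruit suffices when buyers and sellers have the same distribution, and that no finite number suffices for arbitrary distributions.

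Their main case is the one in between, where the buyers' distribution first-order stochastically dominates the sellers'. For $m$ buyers and $n$ sellers they showed that $n(m+4\sqrt m)$ recruits suffice. For one seller they showed that $4\sqrt m$ suffice, and that $\lfloor\log_2 m\rfloor$ do not suffice for anonymous deterministic mechanisms. Cai, Liaw, Mehta, and Zhao (2024) later proved that a constant number suffices if *both* sides can be enlarged. The gap for one-sided recruitment remained, and it is exponential even for one seller. This paper closes it.

We take our point of view from Babaioff and Nisan (2004). They showed that a chain of markets can be run as a double auction: sort the bids in each market, add the sorted curves rank by rank, and treat the sums as synthetic bids. We use this representation to analyze recruitment. Synthetic bids are not independent draws from a distribution, so we reason only about ranks on the curve. We ask how far recruits shift the curve at each rank, and we charge a trade lost at that rank to the shift. A correlation inequality shows that the charge is affordable. The argument handles a double auction and a chain of any length together.

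Let $c^*(m,n)$ be the least number of additional buyers with which some robust mechanism matches the original first best for every dominating pair of distributions. We prove:

1. $c^*(m,n)=\Theta(\min\{\sqrt m,\lceil m/n\rceil\})$ for all $m,n\ge1$. The lower bound allows randomized and non-anonymous mechanisms.
2. If $n=o(\sqrt m)$, then $c^*(m,n)=(\kappa+o(1))\sqrt m$, where $\kappa=\max_{\xi>0}\ln(1+\xi^2)/\xi=0.8047\ldots$
3. In a supply chain with $t\ge2$ markets besides the sellers, $O(\log t+\min\{\sqrt{m\log t},\,m/n\})$ recruits in each of these markets suffice. For fixed $t$ this is optimal up to a constant factor.

Section 2 gives an example. Section 3 presents the model and the mechanism. Sections 4 and 5 prove the upper and lower bounds, Section 6 determines the constant $\kappa$, and Section 7 concludes.

## 2. The Village Bakery

A village has two mills, which can each supply a sack of flour, at costs 2 and 6. Three bakers can each turn a sack into a batch of bread, at costs 1, 2 and 4. Three customers value a batch at 12, 10 and 7. Subtracting the sorted baking costs from the sorted values gives a synthetic demand curve for flour, $(11,8,3)$. The first best is $(11-2)+(8-6)=11$.

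Our rule makes the $k$-th trade only if the *next* synthetic bid covers the $k$-th mill's cost. Since $8\ge2$ and $3<6$, it makes one trade and gains 9.

The village now attracts a customer with value 11 and a baker with cost 3.

| Rank | Customer | Baker | Synthetic bid | Mill |
|---|---|---|---|---|
| 1 | 12 | 1 | 11 | 2 |
| 2 | **11** | 2 | 9 | 6 |
| 3 | 10 | **3** | 7 | |
| 4 | 7 | 4 | 3 | |

Table 1: The bids after recruitment, with recruits in bold.

Since $7\ge6$, both mills sell. Each winning customer pays 10, each winning baker receives 3, and each mill receives 7. The gain is 12, which exceeds the original first best.

A rough calculation shows why many recruits may be needed. Suppose there is one mill and baking is free. Each of $m$ customers has value 1 with probability $\beta=1/\sqrt m$, and value 0 otherwise. The mill has a tiny positive cost with probability $\beta$, and cost 0 otherwise.

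The rule fails when exactly one customer has value 1 and the mill's cost is positive. This has probability about $m\beta^2(1-\beta)^m=(1-\beta)^m$. Adding $c$ customers creates a new trade with probability about $c\beta(1-\beta)^m$. The two quantities balance when $c$ is of order $\sqrt m$. Section 5 proves that no other robust rule avoids this.

## 3. The Model and the Mechanism

### 3.1 General Model

There is a market of $n$ sellers, and there are $t\ge1$ *open markets*. A trade needs one seller and one agent from each open market. Every agent takes part in at most one trade and has quasi-linear utility. An agent who performs a conversion has as her value the negative of her cost. The *gains from trade* are the values of the trading agents in the open markets minus the costs of the trading sellers. A double auction is the case $t=1$.

Each open market has $m$ original agents and $c$ recruits, and we write $M=m+c$. Every agent draws an independent uniform *quantile* $u\in(0,1)$. An agent in open market $j$ has value $Q_j(u)$, and seller $i$ has cost $C_i(u)$. These functions are nondecreasing and integrable. We assume *dominance*:

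$$C_i(u)\le\sum_{j=1}^t Q_j(u)\qquad\text{for all } i \text{ and } u.$$

For $t=1$ and identically distributed sellers this is first-order stochastic dominance. Our upper bounds do not need the sellers to be identically distributed. Our lower bounds use identically distributed sellers and nonnegative values and costs.

**Definition 1.** A mechanism is *robust* if it does not depend on the distributions and, at every bid profile, it is truthful, individually rational and free of deficit. For a randomized mechanism we require these three properties only in expectation over its coins.

Write $\mathrm{OPT}(N)$ for the expected first best with $N$ agents in each open market.

**Definition 2.** A robust mechanism for the enlarged markets *succeeds* if its expected gains from trade are at least $\mathrm{OPT}(m)$ for all distributions satisfying dominance. For $t=1$, $c^*(m,n)$ is the least $c$ for which some mechanism succeeds.

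The *loss* of a mechanism at a profile is the first best of the enlarged markets minus the mechanism's gains. It is nonnegative, and success means

$$\mathbb E[\text{loss}]\le \mathrm{OPT}(M)-\mathrm{OPT}(m).\tag{1}$$

### 3.2 Trade Reduction on the Synthetic Curve

Let $b^j_1\ge\dots\ge b^j_M$ be the bids in open market $j$, and let $s_1\le\dots\le s_n$ be the sellers' bids. Set $b^j_{M+1}=-\infty$ and $s_{n+1}=+\infty$. The synthetic demand curve is

$$D_k=\sum_{j=1}^t b^j_k .$$

With $\ell=\min\{n,M\}$, the first best is $\sum_{k\le\ell}(D_k-s_k)^+$.

> **The Synthetic Reduction rule**
>
> 1. Let $q$ be the largest $k\le\ell$ with $D_{k+1}\ge s_k$, or $0$ if there is none.
> 2. The $q$ best agents in each market trade. Ties are broken in a fixed order.
> 3. Each winner in open market $j$ pays $b^j_{q+1}$. Each winning seller receives $\min\{D_{q+1},s_{q+1}\}$. Losers pay nothing.

For $t=1$ this is the Buyer Trade Reduction mechanism of Babaioff et al. (2020). For larger $t$ it is that mechanism applied to the curve of Babaioff and Nisan (2004). Gonen and Segal-Halevi (2020) use related prices in multi-sided markets.

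**Proposition 3.1.** *The Synthetic Reduction rule is robust.*

*Proof.* For truthfulness and individual rationality it suffices to show that each winner's payment is her critical bid.

Consider a winner in market $j$. If she bids above $b^j_{q+1}$, the bids of rank greater than $q$ are unchanged, so $q$ is unchanged and she wins. If she bids below $b^j_{q+1}$, her rank exceeds $q$ and the trade size does not grow, so she loses.

Consider a winning seller. If he bids below $\min\{D_{q+1},s_{q+1}\}$, then $q$ is unchanged and he wins. If he bids above it, the trade size does not grow. Either his rank exceeds $q$, or his rank is $q$ and his bid exceeds $D_{q+1}$. In both cases he loses.

Finally, each trade collects $D_{q+1}$ from the open markets and pays the seller at most that amount. □

Let $R_k$ be the event $D_{k+1}<s_k\le D_k$. On $R_k$ the efficient trade size is $k$, so these events are disjoint. The rule's loss is

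$$\sum_{k\le\ell}(D_k-s_k)\,\mathbf 1[R_k].\tag{2}$$

## 4. How Many Recruits Suffice

Throughout this section, $r=5+\lceil\log_2t\rceil$ and

$$c\ \ge\ \max\Big\{48r,\ \min\big\{7\sqrt{rm},\ 144\,m/n\big\}\Big\}.\tag{3}$$

Let $D^\circ_k$ be the synthetic curve of the original agents alone, with $D^\circ_k=-\infty$ for $k>m$. The gain from recruitment at rank $k\le\ell$ is

$$g_k=(D_k-s_k)^+-(D^\circ_k-s_k)^+\ \ge0 .$$

Put $g=\sum_kg_k$, so that $\mathbb E[g]=\mathrm{OPT}(M)-\mathrm{OPT}(m)$.

We rank the agents in each open market by quantile. Let $\Omega$ consist of the sellers' quantiles and the sorted quantiles of each open market, without the labels "original" and "recruit". Given $\Omega$, the recruits of each market occupy a uniformly random set of $c$ ranks. Quantile couplings of this kind are also used by Babaioff et al. (2020) and Cai et al. (2024).

For a given $k$, let $N_j$ be the number of recruits among the top $k$ agents of market $j$. It is hypergeometric, with mean $\mu_k=ck/M$.

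### 4.1 Shifting the Synthetic Curve

**Lemma 4.1.** *Suppose $R_k$ holds, and let $\delta=D_k-s_k$. There are weights $\lambda_j\ge0$, determined by $\Omega$ and summing to 1, such that for every $i\le k$,*

$$g_i\ \ge\ \delta\sum_j\lambda_j\,\mathbf 1[N_j\ge k-i+1].$$

*Proof.* We have $\delta<D_k-D_{k+1}=\sum_j(b^j_k-b^j_{k+1})$. So we can choose the weights with $\delta\lambda_j\le b^j_k-b^j_{k+1}$ for all $j$.

The $i$-th best original agent of market $j$ has value at most $b^j_i$. If $N_j\ge k-i+1$, she is not among the top $k$, so her value is at most $b^j_{k+1}\le b^j_i-\delta\lambda_j$. (If she does not exist, read her value as $-\infty$.) Summing over $j$ shows that $D_i-D^\circ_i$ is at least the claimed bound.

The bound is at most $\delta$, and $\delta\le D_i-s_i$. The lemma follows from $g_i=\min\{D_i-s_i,\ D_i-D^\circ_i\}$. □

**Lemma 4.2.** *The ranks with $\mu_k\ge2$ contribute at most $\mathbb E[g]/2$ to the expectation of (2).*

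*Proof.* On $R_k$, summing Lemma 4.1 over $i\le k$ gives $g\ge\delta\sum_j\lambda_jN_j$. Hence $\mathbb E[g\mid\Omega]\ge\mu_k\delta\ge2\delta$. The events $R_k$ are disjoint and determined by $\Omega$, so we may sum over $k$. □

### 4.2 Ranks That Recruits Rarely Reach

When $\mu_k<2$, the expected shift need not cover the lost trade. We show that such a loss requires an unlikely event, and that this event is negatively correlated with the gain.

Let $w_k$ be the $k$-th lowest of the sellers' quantiles. At least $k$ sellers have quantile at most $w_k$, so dominance gives

$$s_k\le\sum_jQ_j(w_k).\tag{4}$$

For every fixed $u\in(0,1)$ we have

$$\Pr[w_k>u]\le k(1-u)\qquad\text{and}\qquad\Pr[w_k>u]\le\frac{k}{nu}.\tag{5}$$

For the first bound, the event needs at least $n-k+1$ quantiles above $u$. Apply Markov's inequality and use $n\le k(n-k+1)$. The second bound is Markov's inequality with $\mathbb E[w_k]=k/(n+1)$.

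Let $v_j$ be the $(r+1)$-th highest quantile among the recruits of market $j$, and let $V=\min_jv_j$.

**Lemma 4.3.** *For every $k\le\ell$, $\Pr[w_k>V]\le\mu_k/8$.*

*Proof.* Let $Z$ be binomial with parameters $c$ and $z$. Then

$$\Pr[1-v_j>z]=\Pr[Z\le r]\le2^r\,\mathbb E[2^{-Z}]\le2^re^{-cz/2}.$$

A union bound and integration over $z$ give

$$\mathbb E[1-V]\le\frac2c\big(\ln(t2^r)+1\big)\le\frac{3r}{c},$$

where we used $t\le2^{r-5}$.

Next, $v_j<z$ requires at least $c-r\ge c/2$ recruits below $z$. Hence $\Pr[V<z]\le t\,2^cz^{c/2}\le(8z)^{c/2}$, and

$$\mathbb E[1/V]\le8+\int_8^\infty(8/x)^{c/2}\,dx\le9 .$$

Since $V$ is independent of the sellers, (5) yields

$$\Pr[w_k>V]\le k\min\{3r/c,\ 9/n\}.$$

It remains to check that $c^2\ge24rM$ or $c\ge72M/n$. If $c\ge m$, then $M\le2c$, and the first inequality follows from $c\ge48r$. If $c<m$, then $M\le2m$, and one of the two follows from the minimum in (3). □

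We use the inequality of Harris (1960). Let $\varphi$ be an integrable nondecreasing function, and $\psi$ a bounded nonincreasing function, of independent real random variables. Then $\mathbb E[\varphi\psi]\le\mathbb E[\varphi]\,\mathbb E[\psi]$.

**Lemma 4.4.** *If $\mu_k<2$, then $\mathbb E\big[(D_k-s_k)\mathbf 1[R_k]\big]\le\mathbb E[g_k]/2$.*

*Proof.* Write $\mu=\mu_k$. Note that $k<M$, since $\mu<2\le c$. Let $A$ be the event that $N_j\le r$ for all $j$.

The hypergeometric distribution satisfies $\mathbb E\binom{N_j}{a}\le\mu^a/a!$ for every integer $a\ge1$. The second moment method therefore gives

$$\Pr[N_j\ge1]\ge\frac{\mu^2}{\mu+\mu^2}\ge\frac\mu3 .$$

Also,

$$\Pr[N_j>r]\le\frac{\mu^{r+1}}{(r+1)!}\le\mu\,\frac{2^r}{(r+1)!}\le\frac{\mu}{12t}.$$

Thus $\Pr[N_j\ge1\text{ and }A]\ge\mu/4$ for each $j$. The $N_j$ are independent of $\Omega$. By Lemma 4.1 with $i=k$, on $R_k$ we have

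$$\mathbb E\big[g_k\mathbf 1[A]\ \big|\ \Omega\big]\ \ge\ (D_k-s_k)\,\mu/4.\tag{6}$$

We claim that $R_k$ and $A$ together imply $w_k>V$. On $A$, the recruit with quantile $v_j$ is not among the top $k$ of market $j$, so $b^j_{k+1}\ge Q_j(V)$. If $w_k\le V$, then (4) gives $s_k\le D_{k+1}$, contradicting $R_k$.

The claim and (6) give

$$\mathbb E\big[(D_k-s_k)\mathbf 1[R_k]\big]\le\frac4\mu\,\mathbb E\big[g_k\,\mathbf 1[w_k>V]\big].$$

Now condition on the original agents of the open markets. Then $g_k$ is nondecreasing in every recruit's quantile. It is nonincreasing in every seller's quantile, because $D_k\ge D_k^\circ$. The indicator of $w_k>V$ is monotone in the opposite directions, and it does not depend on the conditioning. Harris's inequality and Lemma 4.3 give

$$\mathbb E\big[g_k\mathbf 1[w_k>V]\big]\le\mathbb E[g_k]\,\Pr[w_k>V]\le\mathbb E[g_k]\,\mu/8 .$$

Combining the last two displays proves the lemma. □

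**Theorem 4.5.** *For all $m,n,t\ge1$ and every $c$ satisfying (3), the Synthetic Reduction rule succeeds.*

*Proof.* By Lemmas 4.2 and 4.4, the expectation of (2) is at most $\mathbb E[g]/2+\sum_k\mathbb E[g_k]/2=\mathbb E[g]$. This is (1). □

## 5. How Many Recruits Are Necessary

We now take $t=1$ and consider arbitrary robust mechanisms. Randomly permuting the buyers and the sellers preserves robustness, and it preserves expected gains when each side is identically distributed. So we may assume that the mechanism is symmetric.

We first record a finite version of the Myerson–Satterthwaite argument.

**Observation 5.1.** *$c^*(m,n)\ge1$.*

*Proof.* Let all values and costs be uniform on $\{0,\frac13,\frac23,1\}$. With $c=0$, a successful mechanism must be efficient at every profile.

Take one buyer with value 1 and all others with value 0. Take one seller with cost 0 and all others with cost 1. That buyer would still win by bidding $\frac13$, so she pays at most $\frac13$. That seller would still sell by bidding $\frac23$, so he receives at least $\frac23$. By individual rationality nobody else contributes money, so there is a deficit. □

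For the four lemmas below, fix a sequence of triples $(m,n,c)$ with $c\ge1$, each having a successful mechanism, such that

$$\theta:=cn/m\to0 .$$

In particular $n/m\to0$ and $M/m\to1$. Asymptotic notation refers to this sequence.

The proof uses two populations. The first forces the mechanism to serve a low buyer, which keeps buyers' payments low. The mechanism then cannot afford a slightly expensive seller, and the second population makes that failure costly.

### 5.1 The Gain from Recruitment

Let $B_i$ be binomial with parameters $i$ and $\beta$, and define

$$\Delta(\beta)=\mathbb E\min\{B_M,n\}-\mathbb E\min\{B_m,n\}=\beta\sum_{i=m}^{M-1}\Pr[B_i\le n-1].$$

**Lemma 5.2.** *Suppose $\beta<1$ and $\rho:=n/((m-n)\beta)<1$. Then $\Delta(\beta)\le\Gamma(\beta)\Pr[B_M=n]$, where*

$$\Gamma(\beta)=\frac{n}{M(1-\rho)}\sum_{d=0}^{c-1}(1-\beta)^{-d}.$$

*If moreover $\beta\ge3n/m$ and $c\beta\to0$, then eventually $\Gamma(\beta)\le3\theta$.*

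*Proof.* For $i\ge m$ and $1\le k\le n-1$,

$$\frac{\Pr[B_i=k-1]}{\Pr[B_i=k]}=\frac{k(1-\beta)}{(i-k+1)\beta}\le\rho .$$

Hence $\Pr[B_i\le n-1]\le\Pr[B_i=n-1]/(1-\rho)$. Moreover, for $i\le M-1$,

$$\Pr[B_i=n-1]\le(1-\beta)^{-(M-1-i)}\Pr[B_{M-1}=n-1].$$

Finally, $\beta\Pr[B_{M-1}=n-1]=\frac nM\Pr[B_M=n]$. Together these give the first claim.

For the second claim, eventually $\rho\le1/2$, and the sum in $\Gamma$ is $(1+o(1))c$. □

### 5.2 Two Populations

Let $a=\theta^{1/2}$ and $\sigma=\theta^{1/4}$. In the *base profile*, $n$ buyers bid 1, the other buyers bid 0, and all sellers bid 0. Starting from it, define two probabilities:

- $x$ is the probability that one of the high buyers wins if she alone lowers her bid to $a$.
- $y$ is the probability that a seller sells if he alone raises his bid to $\sigma$.

**Lemma 5.3.** *$1-x=O(\theta/a)$.*

*Proof.* Let $\beta_2=6n/m$ and $\beta_1=\beta_2\,(1-\frac1{2n})$, so that $\beta_2-\beta_1=3/m$ and $\beta_1\ge3n/m$. In the first population all costs are 0. A buyer's value is 1 with probability $\beta_1$, is $a$ with probability $\beta_2-\beta_1$, and is 0 otherwise. Dominance holds.

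Let $P_h$ be $\Pr[B_M=n]$ for the parameter $\beta_h$. Then

$$P_1\le\Big(\frac{1-\beta_1}{1-\beta_2}\Big)^MP_2=O(P_2).$$

By Lemma 5.2,

$$\mathrm{OPT}(M)-\mathrm{OPT}(m)=(1-a)\Delta(\beta_1)+a\Delta(\beta_2)=O(\theta P_2).$$

Consider the event that $n-1$ buyers have value 1, one has value $a$, and the rest have value 0. Its probability is

$$P_2\cdot n\cdot\tfrac1{2n}\big(1-\tfrac1{2n}\big)^{n-1}\ge P_2/4 .$$

On this event the first best is $n-1+a$, and the mechanism gains at most $n-1+ax$ in expectation. So (1) gives $a(1-x)P_2/4=O(\theta P_2)$. □

**Lemma 5.4.** *$\sigma y\le1-x+a$. Consequently $y\to0$.*

*Proof.* At the base profile, a high buyer can obtain utility at least $(1-a)x$ by bidding $a$, because a buyer of value $a$ has nonnegative utility. By truthfulness she pays at most $1-(1-a)x\le1-x+a$. The buyers of value 0 pay at most 0.

A seller who bids $\sigma$ receives at least $\sigma y$, by individual rationality. By truthfulness a seller of cost 0 receives at least as much.

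There are $n$ high buyers and $n$ sellers, so the absence of a deficit gives the inequality. By Lemma 5.3, $y=O(\theta^{1/4})$. □

**Lemma 5.5.** *Let $0<\gamma\le\beta<1$, with $\rho<1$ as in Lemma 5.2. Then*

$$n\gamma(1-\gamma)^{n-1}\le(1+o(1))\,\Gamma(\beta).$$

*Proof.* In the second population a buyer's value is 1 with probability $\beta$, and a seller's cost is $\sigma$ with probability $\gamma$. All other values and costs are 0. Dominance holds because $\gamma\le\beta$ and $\sigma\le1$.

With $B$ high buyers the first best is $\sum_{k\le n}\mathbf 1[B\ge k](1-s_k)$. Hence

$$\mathrm{OPT}(M)-\mathrm{OPT}(m)\le\Delta(\beta)\le\Gamma(\beta)\Pr[B_M=n].$$

Consider the event that exactly $n$ buyers have value 1 and exactly one seller has cost $\sigma$. Its probability is $\Pr[B_M=n]\cdot n\gamma(1-\gamma)^{n-1}$. On it the first best is $n-\sigma$, and the mechanism gains at most $n-1+(1-\sigma)y$ in expectation. The loss is therefore at least $(1-\sigma)(1-y)=1-o(1)$. Now apply (1). □

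**Theorem 5.6.** *$c^*(m,n)=\Theta(\min\{\sqrt m,\lceil m/n\rceil\})$, with absolute constants.*

*Proof.* The upper bound is Theorem 4.5 with $t=1$.

Let $f=\min\{\sqrt m,m/n\}$. By Observation 5.1, the lower bound can fail only if there is a sequence of successful mechanisms with $c\ge1$ and $c/f\to0$. Along such a sequence $f\to\infty$ and $\theta\le c/f\to0$, so the lemmas apply.

Take $\beta=3/f$ and $\gamma=\min\{\beta,1/n\}$. Then $\beta\ge3n/m$ and $c\beta\to0$, so eventually $\Gamma(\beta)\le3cn/m$.

On the other hand, $(1-\gamma)^{n-1}\ge1/e$. Since $f^2\le m$ and $f\le m/n$, we also have

$$n\gamma=\min\{3n/f,\ 1\}\ge fn/m .$$

Lemma 5.5 gives $f/e\le(3+o(1))c$, which contradicts $c/f\to0$. □

**Corollary 5.7.** *For every fixed $t$, the least number of recruits per open market for which some robust mechanism succeeds is $\Theta(\min\{\sqrt m,\lceil m/n\rceil\})$.*

*Proof.* The upper bound is Theorem 4.5. For the lower bound, give value 0 to every agent in open markets $2,\dots,t$. These agents pay at most 0. A successful mechanism for the chain therefore induces a successful double auction. □

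## 6. The Exact Constant

Recall that $\kappa=\max_{\xi>0}\ln(1+\xi^2)/\xi$. Thus $e^{\kappa\xi}-1\ge\xi^2$ for all $\xi>0$, with equality at a maximizer $\xi^*\approx1.98$.

**Theorem 6.1.** *If $m\to\infty$ and $n=o(\sqrt m)$, then $c^*(m,n)=(\kappa+o(1))\sqrt m$. The Synthetic Reduction rule attains this bound.*

*Proof.* Fix a small $\varepsilon>0$.

*Lower bound.* Suppose that mechanisms with $1\le c\le(\kappa-\varepsilon)\sqrt m$ succeed along a subsequence. Then $\theta\to0$. Apply Lemma 5.5 with $\beta=\gamma=\xi^*/\sqrt m$. Here $n\beta\to0$ and $\rho\to0$, so

$$(1-o(1))\,n\beta\le(1+o(1))\,\frac nm\cdot\frac{(1-\beta)^{-c}-1}{\beta}.$$

It follows that $(\xi^*)^2\le e^{(\kappa-\varepsilon)\xi^*}-1+o(1)$. This contradicts $(\xi^*)^2=e^{\kappa\xi^*}-1$.

*Upper bound.* Let $c=\lceil(1+2\varepsilon)\kappa\sqrt m\rceil$, and let $m$ be large. Write $b_k$ for $b^1_k$, and $u_k$ for its quantile. For each $k\le n$, the $k$-th term of (2) and the gain $g_k$ are

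$$\int\mathbf 1[b_{k+1}<s_k\le p<b_k]\,dp\qquad\text{and}\qquad\int\mathbf 1[s_k\le p,\ D^\circ_k\le p<b_k]\,dp .$$

We compare the expectations of the two integrands at each $p$.

Let $\beta$ be the probability that a buyer's value exceeds $p$. If $\beta\in\{0,1\}$, the first integrand is almost surely 0, so assume $0<\beta<1$. Let $B_i$ count the values above $p$ among the first $i$ buyers, with the original buyers listed first. Put $\alpha=\Pr[s_k\le p]$ and $\pi=\Pr[B_{M-1}=k-1]$.

The first integrand is nonzero only if $B_M=k$ and $s_k\le p$. By (4), it also requires $w_k>u_{k+1}$. Given the buyers, Harris's inequality and (5) bound the probability of the last two events together by $\alpha k(1-u_{k+1})$.

Given $B_M=k$, the quantile $u_{k+1}$ is the maximum of $M-k$ uniform draws from $(0,1-\beta)$. Hence $\mathbb E[1-u_{k+1}\mid B_M=k]\le\beta+2/M$. Since $\Pr[B_M=k]=M\beta\pi/k$, the first integrand has expectation at most

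$$\alpha\beta\pi\,(M\beta+2).\tag{7}$$

The second integrand has expectation $\alpha\beta\sum_{i=m}^{M-1}\Pr[B_i=k-1]$. For $i>m$,

$$\frac{\Pr[B_{i-1}=k-1]}{\Pr[B_i=k-1]}=\frac{1-(k-1)/i}{1-\beta}\ge\frac{1-n/m}{1-\beta}.$$

So this expectation is at least

$$\alpha\beta\pi\,(1-n/m)^c\,S,\qquad\text{where } S=\sum_{d=0}^{c-1}(1-\beta)^{-d}.\tag{8}$$

Clearly $S\ge c$. Since $c-1\ge(1+\varepsilon)\kappa\sqrt M$, convexity of the exponential also gives

$$S\ge\frac{e^{\beta(c-1)}-1}{\beta}\ge(1+\varepsilon)\,\frac{e^{\kappa\beta\sqrt M}-1}{\beta}\ge(1+\varepsilon)M\beta .$$

Therefore $M\beta+2\le\big(\frac1{1+\varepsilon}+\frac2c\big)S$. Because $cn/m\to0$, we have $(1-n/m)^c\to1$. So for large $m$, (7) is at most (8), uniformly in $p$, $k$ and the distributions. Integrating over $p$ and summing over $k$ proves (1). □

## 7. Discussion and Future Work

Table 2 compares our results with the earlier bounds for one-sided recruitment.

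| Setting | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $n=1$ | $\log_2m$ | $4\sqrt m$ | $(\kappa+o(1))\sqrt m$ |
| $2\le n=o(\sqrt m)$ | constant | $n(m+4\sqrt m)$ | $(\kappa+o(1))\sqrt m$ |
| $n\le\sqrt m$ | constant, for $n\ge2$ | $n(m+4\sqrt m)$ | $\Theta(\sqrt m)$ |
| $\sqrt m\le n\le m$ | constant | $n(m+4\sqrt m)$ | $\Theta(m/n)$ |

Table 2: Additional buyers needed to match the first best. The earlier bounds are from Babaioff et al. (2020).

The number of sellers does not affect the order of the answer until it reaches $\sqrt m$. Beyond that point only the ratio of buyers to sellers matters. Randomization saves at most a constant factor. When sellers are few, it does not even improve the leading constant.

We have not determined the leading constant when $n$ is of order $\sqrt m$ or larger. We also do not know whether the dependence on the length of the chain in Theorem 4.5 is optimal. A further question is what happens in supply networks with alternative routes, where a single synthetic curve need not describe the rest of the economy.
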